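\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,enumitem,hyperref}
\usepackage[labelfont=bf]{caption}
\renewcommand{\thetable}{\Roman{table}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\TeV}{\mathrm{TeV}}

\begin{document}

\begin{center}
{\bf\LARGE Bounding LHeC Signals of the $R_{D^{(*)}}$ Anomaly\\[4pt] with Leptonic Meson Decays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{20pt}

\begin{center}{\Large\bf Abstract}\end{center}
A leptoquark (LQ) that explains $R_{D^{(*)}}$ can be produced at the LHeC if it also couples to electrons. For the scalar $R_2$, a sensitivity to this coupling of $y_2^{11}\simeq0.02-0.09$ has been projected for masses of $800-1000$ GeV. We show that any such coupling induces $D^+\to e^+\nu$ without helicity suppression, at a rate tied to the anomaly itself. For the same benchmarks, existing data then give $|y_2^{11}|<0.008-0.013$, which is stronger than the projection for 1 ab$^{-1}$ by factors of 2.6 to 7. For arbitrary Yukawa matrices and the central value of the 2026 world average we find the mass-independent bound $|y_2^{11}/y_2^{33}|<0.025$ and the absolute bound $|y_2^{11}|<0.052\,m_{R_2}/\TeV$. We derive analogous bounds for the $S_1$, $U_1$ and $V_2$ leptoquarks, and we determine the non-resonant $b\tau$ rate that remains possible at the LHeC beyond its kinematic limit.

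\section{Introduction}

For more than a decade the ratios $R_{D^{(*)}}=\Br(B\to D^{(*)}\tau\nu)/\Br(B\to D^{(*)}\ell\nu)$ have been measured above their Standard Model (SM) values. The excess has recently become smaller. The preliminary ICHEP 2026 average is~\cite{HFLAV,Shi}
\begin{equation}
R_D=0.337\pm0.022\,,\qquad R_{D^*}=0.262\pm0.010\,,\qquad\rho=-0.51\,,
\label{eq:data}
\end{equation}
about $2\sigma$ from the predictions $0.296\pm0.004$ and $0.254\pm0.005$. The central values in 2025 were $0.358$ and $0.281$~\cite{HFLAV,Fang}. We therefore keep the size of the excess as a parameter.

Leptoquarks (LQ)~\cite{BRW,Dorsner} are the best studied explanation. With SM neutrinos, the usual single-mediator candidates are the scalars $R_2$ and $S_1$ and the vectors $U_1$ and $V_2$~\cite{Sakaki,IKW,IguroOmura}. The LHC excludes a scalar LQ below 1460 GeV if it always decays to $b\tau$~\cite{ATLAS}, and di-tau tails put pressure on $R_2$ when the excess is large~\cite{Becirevic}. The couplings of scalar doublets to first-generation fermions, taken one at a time, are bounded by parity violation and Drell-Yan data at the level of $(0.2-0.35)\,m_{LQ}/\TeV$~\cite{DFG,Alves,CMS21}.

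The Large Hadron electron Collider (LHeC)~\cite{LHeC} is directly sensitive to these couplings. Azuelos, Fischer and Jana~\cite{AFJ} simulated the resonant process $e^-p\to R_2\to\bar b\tau^-$ for an $R_2$ that explains $R_{D^{(*)}}$. For masses of 800, 900 and 1000 GeV, their best projected limits on the electron coupling are 0.021, 0.03 and 0.093. Non-resonant $e\to\tau$ conversion at $ep$ colliders has been studied separately from the anomaly, see refs.~\cite{H1,GRM,Cirigliano,Antusch}.

It has long been known that helicity-suppressed meson decays constrain products of left- and right-handed LQ couplings~\cite{Shanker,Leurer,Davidson}; for charm decays see ref.~\cite{Charm}. An $R_2$ with electron couplings to $s$ and $b$ quarks was confronted with $R_{D^{(*)}}$ and lepton flavor violation in ref.~\cite{Popov}. To our knowledge the consequence for LHeC tests of the anomaly has not been drawn. The anomaly supplies a large neutrino coupling, so a right-handed electron coupling always completes one of these constrained products.

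In this paper we turn this observation into bounds that hold for arbitrary Yukawa matrices and for all four mediators. We then apply them to resonant and non-resonant signals at the LHeC. The calculation is analytic, and all simulated event yields are those of ref.~\cite{AFJ}.

\section{The leptoquark model}

The doublet $R_2\sim(3,2,7/6)$ has components $\omega^{5/3}$ and $\omega^{2/3}$. Only the second couples to neutrinos or to down-type quarks. In the notation of ref.~\cite{AFJ}, with neutrinos in the flavor basis,
\begin{equation}
\mathcal L\supset y_1^{i\alpha}\,\bar u_R^i\nu_L^\alpha\,\omega^{2/3}+y_2^{ij}\,\bar e_R^id_L^j\,\omega^{2/3*}+\mathrm{h.c.}
\label{eq:L}
\end{equation}
We denote the mass of $\omega^{2/3}$ by $m$ and abbreviate
\begin{equation}
\lambda_e=|y_2^{11}|\,,\qquad\lambda_\tau=|y_2^{33}|\,,\qquad\lambda_\nu=\Big(\sum_\alpha|y_1^{2\alpha}|^2\Big)^{1/2},\qquad r=\lambda_e/\lambda_\tau\,.
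\end{equation}
Our assumptions are the following.
\begin{enumerate}[label=\alph*)]
\item One LQ is the only new source of the decays considered. We match at tree level and include renormalization group (RG) running.
\item The anomaly originates in the $\tau$ mode, and $b\to c\ell\nu$ has its SM rate.
\item The mass satisfies $m\geq800$ GeV.
\end{enumerate}
Otherwise $y_1$ and $y_2$ are arbitrary complex matrices, and the mass of $\omega^{5/3}$ is free.

Integrating out $\omega^{2/3}$ and applying a Fierz transformation gives
\begin{equation}
\mathcal H_{\rm eff}\supset\frac{4G_F}{\sqrt2}V_{cb}\Big[g_S^{ij\alpha}(\bar e_R^i\nu_L^\alpha)(\bar c_Rd_L^j)+g_T^{ij\alpha}(\bar e_R^i\sigma^{\mu\nu}\nu_L^\alpha)(\bar c_R\sigma_{\mu\nu}d_L^j)\Big]+\mathrm{h.c.},
\end{equation}
where, at the scale $m$,
\begin{equation}
g_S^{ij\alpha}=4g_T^{ij\alpha}=\kappa\,y_2^{ij}y_1^{2\alpha}\,,\qquad\kappa=\frac1{4\sqrt2G_FV_{cb}m^2}=0.370\,\frac{\TeV^2}{m^2}\,.
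\label{eq:match}
\end{equation}
The factor $V_{cb}=0.041$ is a normalization, used for all $i,j$.

Running to $\mu_b=4.18$ GeV multiplies $g_S$ by a factor $\eta$, which is about 1.7 for $m=1$ TeV and grows logarithmically with $m$. The ratio $\xi=g_T/g_S$ becomes $1/9\leq\xi\leq1/8$ for masses up to a few TeV~\cite{IKW,Becirevic,GA}. We allow this whole range and use only $\eta\geq1.6$. Gauge interactions do not distinguish generations, so up to percent-level Yukawa corrections
\begin{equation}
g_S^{11\alpha}(\mu_b)=\frac{y_2^{11}}{y_2^{33}}\,g_S^{33\alpha}(\mu_b)
\label{eq:factor}
\end{equation}
for each neutrino flavor. The left side governs $c\to de^+\nu$ and the right side $b\to c\tau\bar\nu$. We measure the strength of the latter by
\begin{equation}
X=\Big(\sum_\alpha|g_S^{33\alpha}(\mu_b)|^2\Big)^{1/2}=\eta\kappa\lambda_\nu\lambda_\tau\,.
\end{equation}

We first bound $X$ from below. For left-handed vector, scalar and tensor coefficients at $\mu_b$, ref.~\cite{IKW} gives
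\begin{align}
\frac{R_D}{R_D^{\rm SM}}={}&|1+g_V|^2+1.01|g_{S_L}+g_{S_R}|^2+0.84|g_T|^2\nonumber\\
&+{\rm Re}\big[(1+g_V)\big(1.49(g_{S_L}+g_{S_R})+1.08g_T\big)^*\big]\,,\label{eq:RD}\\
\frac{R_{D^*}}{R_{D^*}^{\rm SM}}={}&|1+g_V|^2+0.04|g_{S_L}-g_{S_R}|^2+16.0|g_T|^2\nonumber\\
&-{\rm Re}\big[(1+g_V)\big(0.11(g_{S_L}-g_{S_R})+5.17g_T\big)^*\big]\,.\label{eq:RDs}
\end{align}
The other neutrino flavors add the same expressions with $1+g_V$ replaced by $g_V$. In the spirit of the $\Lambda_b$ sum rule~\cite{Blanke}, we form the weighted excess
\begin{equation}
\Delta=0.31\,\frac{R_D}{R_D^{\rm SM}}+0.69\,\frac{R_{D^*}}{R_{D^*}^{\rm SM}}-1\,.
\label{eq:Delta}
\end{equation}
For $R_2$ we have $g_V=g_{S_R}=0$, and eqs.~\eqref{eq:RD} and~\eqref{eq:RDs} yield
\begin{equation}
\Delta=(0.386-3.23\,\xi)\,{\rm Re}\,g_S^{33\tau}+(0.341+11.3\,\xi^2)\,X^2\;\leq\;0.027X+0.52X^2\,.
\label{eq:DX}
\end{equation}
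The weights were chosen so that the interference with the SM nearly cancels. The inequality holds for every phase and every neutrino flavor composition.

Eq.~\eqref{eq:data}, with the SM uncertainties added in quadrature, gives $\Delta=0.065\pm0.029$. We quote results for three values: $\Delta=0.138$ (2025 central value), $0.065$ (2026 central value) and $0.017$ (2026 one-sided 95\% lower limit). Eq.~\eqref{eq:DX} then requires
\begin{equation}
X\geq0.490\,,\quad0.329\,,\quad0.157\,,
\label{eq:Xmin}
\end{equation}
respectively. As a cross-check we used the alternative form factors of ref.~\cite{Becirevic}. The interference then cancels for weights 0.21 and 0.79, the coefficient of $X^2$ is 0.34, and the 2026 central values give $X\simeq0.4$. Our choice is thus the more cautious one.

Next we bound $rX$ from above. The tensor current does not annihilate a pseudoscalar meson, while $|\langle0|\bar d\gamma_5c|D^+\rangle|=f_Dm_D^2/(m_c+m_d)$. The neutrino flavor is not observed, so
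\begin{equation}
\Br(D^+\to e^+\nu)=\frac{\tau_DG_F^2f_D^2m_D}{8\pi}\sum_\alpha\Big|V_{cd}\,m_e\,\delta_{\alpha e}-\frac{m_D^2}{m_c+m_d}V_{cb}\,g_S^{11\alpha}\Big|^2 .
\label{eq:Denu}
\end{equation}
The ratio $g_S/(m_c+m_d)$ is invariant under QCD running, and we evaluate it at $\mu_b$. By eq.~\eqref{eq:factor}, the LQ term alone equals $K_Dr^2X^2$, with
\begin{equation}
K_D=\frac{\tau_DG_F^2|V_{cb}|^2f_D^2m_D^5}{8\pi(m_c+m_d)^2}=0.0172\,.
\label{eq:KD}
\end{equation}
Here $\tau_D=1.033$ ps, $m_D=1.8697$ GeV, $f_D=212.0$ MeV and $m_c+m_d=0.924$ GeV~\cite{IKW,PDG,FLAG}. The SM term alone gives $\Br_{\rm SM}=9.5\times10^{-9}$.

BESIII finds $\Br(D^+\to e^+\nu)<9.7\times10^{-7}$ at 90\% C.L.~\cite{BESIII}. The triangle inequality in the three-dimensional space of neutrino flavors, applied to eq.~\eqref{eq:Denu}, gives
\begin{equation}
rX\leq\frac{\sqrt{\Br}+\sqrt{\Br_{\rm SM}}}{\sqrt{K_D}}<A_D=8.26\times10^{-3}\,.
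\label{eq:AD}
\end{equation}
No other element of $y_1$ or $y_2$ enters eq.~\eqref{eq:Denu}, so this bound cannot be removed by a cancellation. Since $rX=\eta\kappa\lambda_e\lambda_\nu$, it implies
\begin{equation}
\lambda_e\lambda_\nu<0.014\,(m/\TeV)^2 .
\label{eq:enu}
\end{equation}
If $y_1^{21}=0$ there is no interference with the SM, and the coefficient becomes 0.0127.

Dividing eq.~\eqref{eq:AD} by eq.~\eqref{eq:Xmin} eliminates the mass, the factor $\eta$ and the neutrino couplings. This is our main result:
\begin{equation}
\boxed{\;\left|\frac{y_2^{11}}{y_2^{33}}\right|<0.017\,,\quad0.025\,,\quad0.053\qquad\text{for}\quad\Delta=0.138\,,\quad0.065\,,\quad0.017\,.\;}
\label{eq:main}
\end{equation}
Conversely, a given ratio $r$ limits the effect that $R_2$ can have on the anomaly:
\begin{equation}
\Delta<2.2\times10^{-4}/r+3.5\times10^{-5}/r^2 .
\label{eq:converse}
\end{equation}

One could still try to make $\lambda_e$ large by taking $\lambda_\tau\gg\lambda_\nu$. This direction is closed by $B^0\to\tau^\pm e^\mp$. Exchange of $\omega^{2/3}$ generates the operator $(\bar b_L\gamma^\mu d_L)(\bar e_R\gamma_\mu\tau_R)$ with a coefficient of modulus $\lambda_e\lambda_\tau/2m^2$, which QCD does not renormalize. Hence
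\begin{equation}
\Br(B^0\to\tau^\pm e^\mp)\geq\frac{\tau_{B^0}f_B^2m_Bm_\tau^2}{256\pi}\Big(1-\frac{m_\tau^2}{m_B^2}\Big)^2\frac{\lambda_e^2\lambda_\tau^2}{m^4}=1.36\times10^{-3}\,\lambda_e^2\lambda_\tau^2\,\frac{\TeV^4}{m^4}\,,
\end{equation}
with $\tau_{B^0}=1.517$ ps, $m_B=5.28$ GeV and $f_B=190$ MeV. The product $y_2^{13}y_2^{31}$ feeds the opposite charge combination and can only add to the rate. The Belle limit of $1.6\times10^{-5}$~\cite{BelleTauE} gives
\begin{equation}
\lambda_e\lambda_\tau<0.109\,(m/\TeV)^2 .
\label{eq:etau}
\end{equation}
The identity $\lambda_e^2=r\cdot\lambda_e\lambda_\tau$ now yields a bound on the electron coupling alone. For the three values of $\Delta$,
\begin{equation}
\boxed{\;|y_2^{11}|<(0.043\,,\;0.052\,,\;0.076)\times m/\TeV\,.\;}
\label{eq:abs}
\end{equation}
The central value is about four times stronger than the best single-coupling limits quoted in the Introduction. It depends on the size of the anomaly only as roughly $\Delta^{-1/4}$.

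The second first-generation coupling, $y_1^{11}$, connects $\omega^{5/3}$ to $e_Lu_R$. It also connects $\omega^{2/3}$ to $\nu_eu_R$, and so induces $B^+\to\tau^+\nu_e$, which does not interfere with the SM. Let
\begin{equation}
K_B=\frac{\tau_{B^+}G_F^2|V_{cb}|^2f_B^2m_B^5}{8\pi m_b^2}=0.192\,,
\label{eq:KB}
\end{equation}
with $\tau_{B^+}=1.638$ ps and $m_b=4.18$ GeV. The induced branching ratio is $K_B(1-m_\tau^2/m_B^2)^2X^2|y_1^{11}|^2/\lambda_\nu^2$. The measured value $(1.09\pm0.24)\times10^{-4}$~\cite{PDG} keeps it below $1.5\times10^{-4}$, so $|y_1^{11}|<0.1\,\lambda_\nu$ for $\Delta=0.065$.

In all of these bounds we treat the experimental upper limits as sharp, and we do not assign a joint confidence level. Relaxing the BESIII limit by 25\% changes $A_D$ by 11\%. The uncertainties of $f_D$, $m_c$ and $V_{cb}$ change it by about 4\%.

\section{$R_2$ searches at the LHeC}

We take $s=1.68~\TeV^2$ and an integrated luminosity of 1 ab$^{-1}$. Two processes are proportional to $y_2^{11}y_2^{33}$: the $s$-channel $e^-\bar d\to\tau^-\bar b$ and the $u$-channel $e^-d\to\tau^-b$. Their squared amplitudes are $\lambda_e^2\lambda_\tau^2\hat s^2$ and $\lambda_e^2\lambda_\tau^2\hat u^2$, each multiplied by the squared propagator. With $\hat s=xs$, $\hat u=-\hat s(1-y)$ and a spin average of $1/4$, one obtains the standard leading-order expression~\cite{BRW,H1}
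\begin{equation}
\frac{d^2\sigma}{dx\,dy}=\frac{\lambda_e^2\lambda_\tau^2\,\hat s}{64\pi}\left[\frac{\bar d(x)}{(\hat s-m^2)^2+m^2\Gamma^2}+\frac{(1-y)^2\,d(x)}{\big(m^2+\hat s(1-y)\big)^2}\right].
\label{eq:xsec}
\end{equation}
A right-handed beam polarization $P_e$ multiplies it by $1+P_e$. We set $P_e=0$.

We begin with the benchmarks of ref.~\cite{AFJ}, which have $y_1^{23}=1$, $y_1^{21}=y_1^{22}=0$ and $y_2^{11}=0.1$. Table~\ref{tab:bench} lists the branching ratio $K_D(\eta\kappa\lambda_e\lambda_\nu)^2$ for $\eta=1.6$. It exceeds the BESIII limit by factors of 60 to 150, and it also exceeds the earlier CLEO limit of $8.8\times10^{-6}$~\cite{CLEO}. Equivalently, the benchmarks have $r\geq0.117$, for which eq.~\eqref{eq:converse} allows only $\Delta<0.005$.

The table also shows the bound from eq.~\eqref{eq:enu}, which does not depend on $\Delta$. The contribution of $y_2^{11}$ to the width is below 1\%, so the published yields can be rescaled by $(y_2^{11}/0.1)^2$. At most two events remain, while ref.~\cite{AFJ} requires 10.5 expected events. The entire range of $y_2^{11}$ accessible to that search is therefore already excluded at these points.

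\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}\hline
mass & 800 GeV & 900 GeV & 1 TeV\\\hline
$y_2^{33}$~\cite{AFJ} & 0.7 & 0.75 & 0.85\\
events for $y_2^{11}=0.1$~\cite{AFJ} & 306 & 68 & 12\\
best projected limit on $y_2^{11}$~\cite{AFJ} & 0.021 & 0.03 & 0.093\\\hline
$\Br(D^+\to e^+\nu)$ for $y_2^{11}=0.1$ & $1.5\times10^{-4}$ & $9.2\times10^{-5}$ & $6.0\times10^{-5}$\\
present limit on $y_2^{11}$ & 0.0081 & 0.0103 & 0.0127\\
improvement factor & 2.6 & 2.9 & 7.3\\
largest allowed number of events & 2.0 & 0.7 & 0.2\\\hline
\end{tabular}
\caption{The LHeC benchmarks of ref.~\cite{AFJ} for $y_1^{23}=1$ and 1 ab$^{-1}$ (upper rows), and the results of this work (lower rows).}
\label{tab:bench}
\end{table}

We now allow arbitrary couplings and additional decay channels. Let $\beta$ be the branching ratio into $b\tau$, so that $\beta\Gamma=\lambda_\tau^2m/16\pi$. For a narrow resonance, eq.~\eqref{eq:xsec} integrates to $\sigma=\pi\lambda_e^2\beta\,\bar d(m^2/s)/4s$. For $\Delta=0.065$, eq.~\eqref{eq:main} bounds the relevant combination:
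\begin{equation}
\lambda_e^2\beta=16\pi r^2\beta^2\,\frac\Gamma m<0.032\,\beta^2\,\frac\Gamma m\,.
\label{eq:strength}
\end{equation}
This inequality does not involve the collider, and it applies equally to positron beams and to the FCC-eh.

At the LHeC the selected yield is $N=N_0\lambda_e^2\beta$. The benchmark couplings give $\beta=0.327$, $0.358$ and $0.417$, so the published yields correspond to $N_0=9.4\times10^4$, $1.9\times10^4$ and $2.9\times10^3$. For $\Gamma/m\leq0.1$, in the narrow-width approximation,
\begin{equation}
N<300\,\beta^2\,,\quad61\,\beta^2\,,\quad9.2\,\beta^2\qquad\text{for}\quad m=800\,,\;900\,,\;1000~\mathrm{GeV}.
\end{equation}
Reaching 10.5 events requires $\beta>0.19$ at 800 GeV and $\beta>0.42$ at 900 GeV, and it is impossible at 1 TeV. These thresholds scale inversely with the bound on $r$.

The factor $\beta^2$ also controls the $b\tau b\tau$ signal of pair production at the LHC. ATLAS excludes masses below about 850 GeV for $\beta$ as small as 0.1~\cite{ATLAS}. At the two thresholds this signal would be several times larger than at that excluded point. ATLAS assigns the remaining decays to $t\nu$, and we have not recast the search for other modes. With this caveat, no choice of Yukawa matrices restores a narrow resonance from $y_2^{11}$ at these masses for the present central value of the anomaly.

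The non-resonant signal behaves differently. It persists for $m>\sqrt s$ and it involves valence quarks. Expanding eq.~\eqref{eq:xsec} in $z=s/m^2$ and neglecting the width gives
\begin{equation}
\sigma_{b\tau}=\frac{s}{64\pi}\frac{\lambda_e^2\lambda_\tau^2}{m^4}\Big[\langle x\rangle_{\bar d}+\tfrac13\langle x\rangle_d+z\big(2\langle x^2\rangle_{\bar d}-\tfrac12\langle x^2\rangle_d\big)+\dots\Big],
\end{equation}
where $\langle x^n\rangle_q=\int dx\,x^nq(x)$. The corrections involve only higher moments, and we keep the leading term. We adopt the rounded values $\langle x\rangle_{\bar d}=0.035$ and $\langle x\rangle_d=0.11$, which are typical of global fits at a few hundred GeV (e.g.\ ref.~\cite{CT18}). With an expected accuracy of some tens of percent, $\sigma_{b\tau}\simeq230~\mathrm{fb}\times\lambda_e^2\lambda_\tau^2(\TeV/m)^4$. Eqs.~\eqref{eq:enu}, \eqref{eq:main} and~\eqref{eq:etau} then give three simultaneous ceilings,
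\begin{equation}
\sigma_{b\tau}\lesssim\min\left\{0.045~\mathrm{fb}\,\Big(\frac{\lambda_\tau}{\lambda_\nu}\Big)^2,\;\;0.15~\mathrm{fb}\,\Big(\frac{\lambda_\tau\,\TeV}{m}\Big)^4,\;\;2.7~\mathrm{fb}\right\}.
\label{eq:ceiling}
\end{equation}
Only the second depends on the anomaly, for which we took $\Delta=0.065$. Replacing $\lambda_\tau$ by $\lambda_\nu$ shows that the $c\nu$ final state is always limited to about $0.045$ fb.

The tagging efficiencies assumed in ref.~\cite{AFJ} are 40\% for hadronic $\tau$ decays and 75\% for $b$ jets. With a hadronic branching ratio of 65\%, a yield of 10.5 events needs $\sigma_{b\tau}>0.054$ fb even before kinematic cuts. An observable signal from a heavy $R_2$ thus requires $\lambda_\tau\gtrsim\lambda_\nu$ and $\lambda_\tau\gtrsim0.8\,m/\TeV$. These conditions are necessary, but we have not shown that they are sufficient. That would take a background simulation at lower $b\tau$ masses than those selected in ref.~\cite{AFJ}.

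A signal in this region could be checked independently. For $\Delta=0.065$, the LQ term in eq.~\eqref{eq:Denu} must satisfy
\begin{equation}
K_Dr^2X^2\gtrsim8\times10^{-6}\;\frac{\sigma_{b\tau}}{\mathrm{fb}}\,\Big(\frac{m}{\lambda_\tau\,\TeV}\Big)^4 .
\end{equation}
An upper limit on $\lambda_\tau/m$ from di-tau tails would therefore turn an LHeC excess into a minimum rate for $D^+\to e^+\nu$.

\section{Other leptoquarks at the LHeC}

The argument used only that one field couples both to a left-handed neutrino and to a right-handed electron. The same is true for the component of each of the other LQs that mediates $b\to c\tau\nu$. In the mass basis of the charged fermions, the relevant interactions are
\begin{align}
S_1:&\quad S_1\big[n_\alpha\,\overline{b_L^c}\,\nu_L^\alpha+\overline{c^c}\,(t_LP_L+t_RP_R)\,\tau+h\,\overline{u_R^c}\,e_R\big]\,,\nonumber\\
U_1:&\quad U_{1\mu}\big[n_\alpha\,\bar c_L\gamma^\mu\nu_L^\alpha+\bar b\,\gamma^\mu(t_LP_L+t_RP_R)\,\tau+h\,\bar d_R\gamma^\mu e_R\big]\,,\\
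V_2:&\quad V_{2\mu}^{1/3}\big[n_\alpha\,\overline{b_R^c}\gamma^\mu\nu_L^\alpha+t_R\,\overline{c_L^c}\gamma^\mu\tau_R+h\,\overline{u_L^c}\gamma^\mu e_R\big]\,.\nonumber
\end{align}
We set $\lambda_\nu^2=\sum_\alpha|n_\alpha|^2$, $\lambda_\tau^2=|t_L|^2+|t_R|^2$ and $r=|h|/\lambda_\tau$, and we write $|t_R|=\lambda_\tau\sin\theta$. Tree-level matching gives~\cite{Sakaki,IKW,IguroOmura}
\begin{equation}
|g_V^\alpha|=c_V\,\kappa\,|n_\alpha t_L|\,,\qquad|g_S^\alpha(\mu_b)|=c_S\,\eta\kappa\,|n_\alpha t_R|\,,
\end{equation}
with $(c_V,c_S)=(1,1)$, $(2,4)$ and $(0,4)$ for $S_1$, $U_1$ and $V_2$. For $S_1$ the scalar coefficient is $g_{S_L}$ and $-1/8\leq\xi<0$. For the vectors it is $g_{S_R}$ and there is no tensor term. In each case $\eta\geq1.6$.

Define $X=c_S\eta\kappa\lambda_\nu\lambda_\tau$ and $k=c_V/(c_S\eta)$. The norms of $g_V^\alpha$ and $g_S^\alpha$ in neutrino flavor space are then $kX\cos\theta$ and $X\sin\theta$. Eqs.~\eqref{eq:RD}--\eqref{eq:Delta} take the form
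\begin{equation}
\Delta=2\,{\rm Re}\,g_V^\tau+l\,{\rm Re}\,g_S^\tau+\sum_\alpha\Big(|g_V^\alpha|^2+q\,|g_S^\alpha|^2+l\,{\rm Re}\,g_V^\alpha g_S^{\alpha*}\Big).
\end{equation}
For $S_1$ one has $l=0.386-3.23\,\xi\leq0.79$ and $q=0.341+11.3\,\xi^2\leq0.52$. For the vectors, $l=0.538$ and $q=0.341$. In all cases $0<l<2\sqrt q$, and the Cauchy-Schwarz inequality gives
\begin{align}
\Delta&\leq X\,(2k\cos\theta+l\sin\theta)+X^2\,(k\cos\theta+\sqrt q\sin\theta)^2\nonumber\\
&\leq aX+bX^2\,,\qquad a=\sqrt{4k^2+l^2}\,,\quad b=k^2+q\,.
\end{align}
It follows that $X\geq X_{\min}=(\sqrt{a^2+4b\Delta}-a)/2b$ for any mixture of $\tau$ chiralities.

Replacing $t_R$ by $h$ produces a scalar coefficient of norm $rX$ for an electronic decay. For $U_1$ this decay is $D^+\to e^+\nu$, and eq.~\eqref{eq:AD} applies. For $S_1$ and $V_2$ it is $B^+\to e^+\nu$. The Belle limit of $9.8\times10^{-7}$~\cite{BelleENu}, with $\Br_{\rm SM}\simeq10^{-11}$ and eq.~\eqref{eq:KB}, gives
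\begin{equation}
rX<A_B=2.27\times10^{-3}\,.
\end{equation}
Left-handed electron couplings of $S_1$ and $U_1$ cannot cancel these contributions. They modify only the vector amplitude, which is proportional to $m_e$ and which semileptonic data keep close to its SM size.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|cc|ccc|}\hline
LQ & coupling & decay & $a$ & $b$ & $\Delta=0.138$ & $\Delta=0.065$ & $\Delta=0.017$\\\hline\hline
$R_2$ & $e_Rd_L$ & $D^+\to e^+\nu$ & 0.027 & 0.52 & 0.017 & 0.025 & 0.053\\
$S_1$ & $e_Ru_R$ & $B^+\to e^+\nu$ & 1.48 & 0.91 & 0.026 & 0.053 & 0.20\\
$U_1$ & $e_Rd_R$ & $D^+\to e^+\nu$ & 0.83 & 0.44 & 0.054 & 0.11 & 0.41\\
$V_2$ & $e_Ru_L$ & $B^+\to e^+\nu$ & 0.54 & 0.34 & 0.010 & 0.020 & 0.074\\\hline
\end{tabular}
\caption{Upper bounds $r<A_{D,B}/X_{\min}$ on the right-handed electron coupling, in units of the $\tau$ coupling responsible for $R_{D^{(*)}}$.}
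\label{tab:all}
\end{table}

The resulting bounds are collected in Table~\ref{tab:all}. Specific flavor structures may be constrained more strongly by other processes, but none evades these limits. The ratio of the partial widths into the electron and $\tau$ channels is $r^2$, which for $\Delta=0.065$ is at most about 1\% for all four mediators.

The argument does not constrain the left-handed electron couplings of $S_1$ and $U_1$, because helicity suppression persists for them. We have also not bounded electron couplings to heavier quarks or to the charge-$4/3$ component of $V_2$. Among these cases $S_1$ with a left-handed beam deserves a dedicated study, since its $s$-channel exchange proceeds on valence $u$ quarks.

\section{Conclusions}

A leptoquark that explains $R_{D^{(*)}}$ must couple to neutrinos. If it also couples to right-handed electrons and first-generation quarks, it lifts the helicity suppression of $D^+\to e^+\nu$ or $B^+\to e^+\nu$. We have shown that the rate is tied to the anomaly through a single ratio of couplings, independently of the mass and of the remaining flavor structure.

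For $R_2$ and the 2026 central values, this gives $|y_2^{11}/y_2^{33}|<0.025$. Together with $B^0\to\tau e$ it gives $|y_2^{11}|<0.052\,m/\TeV$. At the benchmarks previously studied for the LHeC, existing data bound $y_2^{11}$ more tightly than 1 ab$^{-1}$ would, by factors of 2.6 to 7. Corresponding bounds hold for $S_1$, $U_1$ and $V_2$.

These results leave two natural targets for the LHeC. One is non-resonant $b\tau$ production by a heavy $R_2$ with a dominant $\tau$ coupling, within the ceilings of eq.~\eqref{eq:ceiling}. The other is a mediator coupled to left-handed electrons. Their experimental reach remains to be determined by simulation.

\begin{thebibliography}{99}\small
\bibitem{HFLAV} HFLAV Collaboration, arXiv:2411.18639, and online updates for CKM 2025 and ICHEP 2026.
\bibitem{Shi} X.~Shi, arXiv:2610.17653.
\bibitem{Fang} W.-S.~Fang et al., arXiv:2606.17138.
\bibitem{BRW} W.~Buchm\"uller, R.~R\"uckl and D.~Wyler, Phys.\ Lett.\ B 191 (1987) 442.
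\bibitem{Dorsner} I.~Dor\v sner, S.~Fajfer, A.~Greljo, J.~F.~Kamenik and N.~Ko\v snik, arXiv:1603.04993.
\bibitem{Sakaki} Y.~Sakaki, M.~Tanaka, A.~Tayduganov and R.~Watanabe, arXiv:1309.0301.
\bibitem{IKW} S.~Iguro, T.~Kitahara and R.~Watanabe, arXiv:2405.06062.
\bibitem{IguroOmura} S.~Iguro and Y.~Omura, arXiv:2306.00052.
\bibitem{ATLAS} ATLAS Collaboration, Eur.\ Phys.\ J.\ C 83 (2023) 1075, arXiv:2303.01294.
\bibitem{Becirevic} D.~Be\v cirevi\'c, S.~Fajfer, N.~Ko\v snik and L.~Pavi\v ci\'c, arXiv:2404.16772.
\bibitem{DFG} I.~Dor\v sner, S.~Fajfer and A.~Greljo, arXiv:1406.4831.
\bibitem{Alves} A.~Alves et al., arXiv:1812.08632.
\bibitem{CMS21} A.~Crivellin, D.~M\"uller and L.~Schnell, arXiv:2104.06417.
\bibitem{LHeC} LHeC Study Group, arXiv:1206.2913.
\bibitem{AFJ} G.~Azuelos, O.~Fischer and S.~Jana, arXiv:2012.11514.
\bibitem{H1} H1 Collaboration, arXiv:1103.4938.
\bibitem{GRM} M.~Gonderinger and M.~J.~Ramsey-Musolf, arXiv:1006.5063.
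\bibitem{Cirigliano} V.~Cirigliano, K.~Fuyuto, C.~Lee, E.~Mereghetti and B.~Yan, arXiv:2102.06176.
\bibitem{Antusch} S.~Antusch, A.~Hammad and A.~Rashed, arXiv:2010.08907.
\bibitem{Shanker} O.~Shanker, Nucl.\ Phys.\ B 204 (1982) 375.
\bibitem{Leurer} M.~Leurer, arXiv:hep-ph/9309266.
\bibitem{Davidson} S.~Davidson, D.~Bailey and B.~A.~Campbell, arXiv:hep-ph/9309310.
\bibitem{Charm} J.~Fuentes-Mart\'in, A.~Greljo, J.~Martin Camalich and J.~D.~Ruiz-\'Alvarez, arXiv:2003.12421.
\bibitem{Popov} O.~Popov, M.~A.~Schmidt and G.~White, arXiv:1905.06339.
\bibitem{GA} M.~Gonz\'alez-Alonso, J.~Martin Camalich and K.~Mimouni, arXiv:1706.00410.
\bibitem{Blanke} M.~Blanke et al., arXiv:1811.09603.
\bibitem{PDG} Particle Data Group, Phys.\ Rev.\ D 110 (2024) 030001.
\bibitem{FLAG} Flavour Lattice Averaging Group, arXiv:2411.04268.
\bibitem{BESIII} BESIII Collaboration, arXiv:2501.04760.
\bibitem{BelleTauE} Belle Collaboration, arXiv:2108.11649.
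\bibitem{CLEO} CLEO Collaboration, arXiv:0806.2112.
\bibitem{CT18} T.-J.~Hou et al., arXiv:1912.10053.
\bibitem{BelleENu} Belle Collaboration, arXiv:hep-ex/0611045.
\end{thebibliography}

\end{document}
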